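\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\Delta_u^*}
\newcommand{\M}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tests}{\mathcal{P}}
\newcommand{\Pext}{\mathcal{P}_{\mathrm{ext}}}

\title{Revealed Information by Counting Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doval, Eilat, Liu, and Zhou (2024) show that finitely many support-function inequalities decide whether a distribution of actions can come from a Bayesian decision maker with a given prior and utility function. We give a short, self-contained proof of their theorem, including its lower-dimensional case. Among the directions in which the support-function inequality fails, take one with the most maximizing vertices. A single perturbation shows that this direction is on their list. We also reprove their three closed-form characterizations. For affine and for two-step utility differences, we replace a dual program and two inductions with a concave envelope and an explicit experiment, and we drop one of the assumptions.
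\end{abstract}

\section{Introduction}\label{sec:intro}

Choice frequencies are evidence about what people know, even when nobody records the circumstances of each choice. Suppose a lender approves only applicants she considers more likely than not to repay. However she screens them, her approval rate cannot exceed twice the share of applicants who would repay. What is the complete list of such restrictions in a general decision problem?

\citet*{delz}, henceforth DELZ, answer this question. Fix a utility function and a distribution of actions. Every direction in the space of state-contingent payoffs yields an inequality that the prior of the decision maker (DM) must satisfy. Their main theorem says that finitely many directions suffice: the rays in the common refinement of the normal fans of the sets of beliefs at which the observed actions are optimal. They then give the inequalities in closed form for three classes of decision problems.

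In this paper, we give simpler proofs of all four results. Our Theorems \ref{thm:main}--\ref{thm:two} are numbered as in DELZ, and Appendix \ref{app:proofs} proves them in full.

Our main contribution is the proof of Theorem \ref{thm:main}. DELZ rely on two structural results from \citet{ziegler}: the normal fan of a Minkowski sum is the common refinement of the normal fans of its summands, and a polytope is the intersection of its affine hull with its facet-defining halfspaces. They then match each facet with a projected normal cone. We use neither result, and we never examine the faces of the sum. Instead, we count. Among the violated directions, we choose one that is maximized by as many vertices of the summands as possible. If these ties left room to move, we could tilt the direction, holding the violation fixed, until one more vertex tied. So the ties determine the direction, which makes it a ray of the refinement. The argument is the same in every dimension, and it also delivers Theorem \ref{thm:three}, the closed form for at most three states.

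Theorems \ref{thm:aud} and \ref{thm:two} concern affine and two-step utility differences. DELZ prove them by forming a dual linear program, splitting it into an upward and a downward program, and decomposing feasible dual vectors by induction, in a separate six-step argument for each theorem. We need none of this. With affine differences, we write the concave envelope of an arbitrary direction as a constant plus a nonnegative combination of the test functions, all maximized at the same posterior means. With two-step differences, we write down an experiment that rationalizes the data. Both proofs dispense with the assumption that no belief makes three consecutive actions indifferent. Absolute loss, which DELZ reach by perturbation, is therefore covered directly.

\paragraph{Related Literature} The closest work is DELZ, to whom the four characterizations, the Minkowski-sum representation, and Observation \ref{obs:support} are due. We know of no later proofs of their theorems. Their paper develops \citet{dovaleilat}, which builds on \citet{strassen}. \citet{rehbeck} and \citet{deoliveira} characterize rationalizable action distributions through the absence of profitable deviations, and \citet*{vohra} study persuasion in terms of action probabilities alone.

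Methodologically, we borrow from three sources. Moving in a free direction until another constraint binds is the usual way to reach a basic solution of a linear system, and is classical in the theory of polyhedra \citep{weyl,schrijver}. What we add is to run this step on all the summands at once, so that it lands directly on a ray of the common refinement.

Concave envelopes are used for related existence problems by \citet{strassen} and \citet{kg}, and the decomposition of a concave function into functions with one kink goes back to \citet*{hlp}. DELZ offer that decomposition as intuition for their Theorem 3, and note in their Appendix B that the relevant dual variables are concave in the utility difference. We turn the intuition into a proof by anchoring the decomposition at the peak of the envelope.

Finally, \citet{benoit} and \citet{yang} characterize distributions of posterior quantiles, and \citet{kw} implement them by matching low and high states assortatively. The experiment behind Theorem \ref{thm:two} adapts that matching to quantile levels that vary with the action.

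\paragraph{Mathematical conventions and definitions} We identify $p\in\R^\Omega$ with the linear function $\mu\mapsto p\cdot\mu$ and call it a \emph{direction}. We write $\one$ for the vector of ones and $e_\omega$ for the unit vector of state $\omega$. Sums of sets are Minkowski sums. A polytope is a bounded set defined by finitely many weak linear inequalities, and a (nonempty) face is the set of maximizers of some direction. Our proofs use one fact about polytopes: a nonempty polytope has a finite subset that contains a maximizer of every direction. We fix such a subset and call its elements vertices.\footnote{The usual vertices will do, but the fact has a direct proof. Suppose $\mu$ maximizes $p$, and exactly the same inequalities bind at a point $v$ of the polytope as at $\mu$. Then $\mu+\varepsilon(\mu-v)$ is in the polytope for small $\varepsilon>0$, so $v$ maximizes $p$ too. It thus suffices to keep one point for each pattern of binding inequalities. This also shows that there are finitely many faces.}

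\section{Model}\label{sec:model}

\paragraph{Decision problem and data} The states $\Omega$ and the actions $A=\{a_1,\dots,a_J\}$ are finite, and the DM has utility $u:A\times\Omega\to\R$. An analyst sees a distribution of actions $\nu_0\in\Delta(A)$, with support $A_+$, and wants to test a candidate prior $\mu_0\in\Delta(\Omega)$. Some information structure generates $\nu_0$ exactly when the two distributions are the marginals of a Bayes correlated equilibrium (BCE) of the one-player game \citep{bm}.

\begin{definition}[BCE-consistency]\label{def:bce}
The pair $(\mu_0,\nu_0)$ is BCE-consistent given $u$ if some $\pi\in\Delta(A\times\Omega)$ with marginals $\nu_0$ and $\mu_0$ satisfies
\[
\sum_{\omega\in\Omega}\pi(a,\omega)\,[u(a,\omega)-u(a',\omega)]\ge 0\qquad\text{for all }a,a'\in A.
\]
We write $\M$ for the set of priors that are BCE-consistent with $\nu_0$.
\end{definition}

\paragraph{Posterior beliefs} Let $\Tests_a=\{u(a',\cdot)-u(a,\cdot):a'\in A\}\cup\{-e_\omega:\omega\in\Omega\}$. Action $a$ is optimal on the polytope of beliefs
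\[
\opt(a)=\{\mu\in\R^\Omega:\ \one\cdot\mu=1\text{ and }c\cdot\mu\le0\text{ for all }c\in\Tests_a\}.
\]
Substituting $\pi(a,\cdot)=\nu_0(a)\mu_a$, Definition \ref{def:bce} asks for beliefs $\mu_a\in\opt(a)$, $a\in A_+$, whose $\nu_0$-average is $\mu_0$. Hence
\begin{equation}\label{eq:ms}
\M=\sum_{a\in A_+}\nu_0(a)\,\opt(a).\tag{MS}
\end{equation}
Like DELZ, we assume throughout that $\opt(a)\neq\emptyset$ for every $a\in A_+$, since otherwise no prior is consistent. We make no assumption on the dimensions of these sets.

\section{Basic characterization}\label{sec:main}

\paragraph{Slack} Define the \emph{slack} of a direction $p$ by
\begin{equation}\label{eq:slack}
s(p)=\sum_{a\in A_+}\nu_0(a)\max_{\mu\in\opt(a)}p\cdot\mu\;-\;p\cdot\mu_0=\max_{\mu\in\M}\,p\cdot(\mu-\mu_0).
\end{equation}
The support-function inequality of DELZ is $s(p)\ge0$. We call $p$ \emph{violated} if $s(p)<0$.

\begin{observation}[Separation]\label{obs:support}
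The prior $\mu_0$ belongs to $\M$ if and only if no direction is violated.
\end{observation}

Let $Z$ be the subspace of directions that are constant on $\M$. By \eqref{eq:ms}, these are the directions that are constant on each $\opt(a)$, $a\in A_+$. The last expression in \eqref{eq:slack} shows that $s$ is linear on $Z$, that $s(\one)=0$, and that
\begin{equation}\label{eq:shift}
s(\lambda p+z)=\lambda s(p)+s(z)\qquad\text{for all }p\in\R^\Omega,\ z\in Z,\ \lambda\ge0.
\end{equation}
Fix a basis $B$ of $Z$ and any subspace $W$ with $\R^\Omega=W\oplus Z$. The choice of $W$ is a normalization of directions.

\paragraph{Test functions} Let $F_a(p)$ be the face of $\opt(a)$ on which $p$ is maximal.

\begin{definition}[Common refinement]\label{def:fan}
The common refinement of the normal fans of the sets $\opt(a)$, $a\in A_+$, consists of the cones
\[
C=\{q\in\R^\Omega:\ G_a\subseteq F_a(q)\text{ for all }a\in A_+\},
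\]
where each $G_a$ ranges over the nonempty faces of $\opt(a)$. The finite set $\Pext$ consists of one nonzero vector from each cone $C\cap W$ that is one-dimensional.
\end{definition}

If $C$ contains both $q$ and $-q$, then $q$ is constant on each $\opt(a)$, so $q\in Z$. A one-dimensional $C\cap W$ is therefore a half-line. Also, $C+Z=C$, so $C\cap W$ is the projection of $C$ onto $W$ along $Z$.

\begin{theorem}[$H$-representation]\label{thm:main}
The pair $(\mu_0,\nu_0)$ is BCE-consistent given $u$ if and only if $s(p)\ge0$ for all $p\in\Pext\cup B\cup(-B)$.
\end{theorem}

With $W=Z^\perp$, this is Theorem A.1 of DELZ, the general form of their main result. When $\M$ has full dimension in the simplex, $Z=\R\one$ and the tests in $\pm B$ hold automatically. Taking $W$ to be the directions whose first coordinate is zero then gives their Theorem 1.

\paragraph{Ties} Let $V_a$ be the set of vertices of $\opt(a)$, and let $T_a(p)=V_a\cap F_a(p)$ be those that tie for the maximum of $p$. Theorem \ref{thm:main} follows at once from the next lemma.

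\begin{lemma}[Most ties]\label{lem:ties}
Let $p$ maximize $\sum_{a\in A_+}|T_a(p)|$ among the violated directions in $W$. If $q\in W$ is constant on each $T_a(p)$, $a\in A_+$, then $q$ is a multiple of $p$.
\end{lemma}

In words, a violated direction with the most ties is determined by them up to scale. Holding the violation fixed costs one linear condition. So if the ties left two degrees of freedom, one would remain, and we could spend it on a further tie. We illustrate this step with the decision problem in Example 2 of DELZ.

\begin{example}[One tilt]
There are four states and two equally frequent actions, with $u(a_2,\cdot)-u(a_1,\cdot)=(-9,-5,-1,5)$. Here $V_{a_1}=\{e_1,e_2,e_3,w_1,w_2,w_3\}$ and $V_{a_2}=\{e_4,w_1,w_2,w_3\}$, where
\[
w_1=\tfrac{5}{14}e_1+\tfrac{9}{14}e_4,\qquad w_2=\tfrac12e_2+\tfrac12e_4,\qquad w_3=\tfrac56e_3+\tfrac16e_4.
\]
Take $\mu_0=(0.25,0.40,0.20,0.15)$ and normalize first coordinates to zero. The direction $(0,0,-3,-7)$ has slack $-0.1$, with maximizing vertices $\{e_1,e_2\}$ for $a_1$ and $\{w_2\}$ for $a_2$. Adding $t(0,0,1,2)$ for $t\in[0,1]$ preserves these maximizers and the slack. At $t=1$, the vertex $w_3$ ties with $w_2$. The two ties determine the resulting direction $(0,0,-2,-5)$ up to scale. This is the test function that DELZ first found numerically in their example.
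\end{example}

\paragraph{At most three states} In the plane, a single tie determines a direction, and a single tie involves only one action. This is why the constraints that define the sets $\opt(a)$ suffice when there are few states.

\begin{theorem}[Small state spaces]\label{thm:three}
Let $|\Omega|\le3$. The pair $(\mu_0,\nu_0)$ is BCE-consistent given $u$ if and only if $s(c)\ge0$ for all $c\in\bigcup_{a\in A_+}\Tests_a$.
\end{theorem}

The tests $-e_\omega$ give the belief-martingale inequalities of DELZ, and the utility differences give their payoff-martingale inequalities.

\section{BCE-consistency in concave decision problems}\label{sec:concave}

We now allow any finite number of states and restrict the utility differences $d_j=u(a_{j+1},\cdot)-u(a_j,\cdot)$, $1\le j<J$. We abbreviate $\nu_j=\nu_0(a_j)$.

\begin{assumption}[Concavity]\label{ass:cv}
In every state, $d_1\ge d_2\ge\dots\ge d_{J-1}$.
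\end{assumption}

This is the first of the two conditions that DELZ call concavity$^*$; we do not need the second. It makes $d_j\cdot\mu$ nonincreasing in $j$ at every belief $\mu$. Thus only adjacent actions matter:
\begin{equation}\label{eq:adjacent}
\opt(a_j)=\{\mu\in\Delta(\Omega):\ d_{j-1}\cdot\mu\ge0\ge d_j\cdot\mu\},
\end{equation}
where the first inequality is absent for $j=1$ and the second for $j=J$.

\subsection{Affine utility differences}

\begin{definition}[Affine differences]
Utility has affine differences if Assumption \ref{ass:cv} holds and $d_j=\gamma_jd+\kappa_j\one$ for all $j<J$, for some $d\in\R^\Omega$, $\gamma_j>0$, and $\kappa_j\in\R$.
\end{definition}

Define the cutoffs $\tau_j=-\kappa_j/\gamma_j$, with $\tau_0=-\infty$ and $\tau_J=+\infty$. By \eqref{eq:adjacent}, action $a_j$ is optimal exactly when the posterior mean $d\cdot\mu$ lies in $[\tau_{j-1},\tau_j]$.

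\begin{theorem}[Affine differences]\label{thm:aud}
With affine differences, the following are equivalent:
\begin{enumerate}
\item[(i)] The pair $(\mu_0,\nu_0)$ is BCE-consistent given $u$.
\item[(ii)] For every $t\in d(\Omega)$, neither $\min\{d,t\}$ nor $-\max\{d,t\}$ is violated.
\item[(iii)] For every $t\in d(\Omega)$,
\[
\sum_j\nu_j\min\{\tau_j,t\}\ge\mu_0\cdot\min\{d,t\}
\quad\text{and}\quad
\sum_j\nu_j\max\{\tau_{j-1},t\}\le\mu_0\cdot\max\{d,t\}.
\]
\end{enumerate}
\end{theorem}

The two families in (iii) pull in opposite ways: the first evaluates each action at its upper cutoff, and the second at its lower cutoff. To combine them, fix a number $m$ and give each action the posterior mean closest to $m$. This one choice attains the first bound for all $t\le m$ and the second for all $t\ge m$. Those are exactly the bounds needed for a concave function that peaks at $m$.

\subsection{Two-step utility differences}

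\begin{definition}[Two-step differences]
Utility has two-step differences if Assumption \ref{ass:cv} holds and each $d_j$ takes exactly two values, $\underline d_j<0<\overline d_j$.
\end{definition}

Let $L_j=\{\omega:d_j(\omega)<0\}$ and $H_j=\Omega\setminus L_j$ be the low and the high states for the $j$th comparison, and let $\theta_j=\overline d_j/(\overline d_j-\underline d_j)$. Set $\theta_0=1$, $\theta_J=0$, and $H_0=L_J=\Omega$. For every belief $\mu$ and $1\le j<J$,
\begin{equation}\label{eq:convert}
d_j\cdot\mu=(\overline d_j-\underline d_j)\,(\theta_j-\mu(L_j)).
\end{equation}
So \eqref{eq:adjacent} becomes
\begin{equation}\label{eq:quota}
\opt(a_k)=\{\mu\in\Delta(\Omega):\ \mu(L_k)\ge\theta_k\text{ and }\mu(H_{k-1})\ge1-\theta_{k-1}\}.
\end{equation}

\begin{theorem}[Two-step differences]\label{thm:two}
With two-step differences, the following are equivalent:
\begin{enumerate}
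\item[(i)] The pair $(\mu_0,\nu_0)$ is BCE-consistent given $u$.
\item[(ii)] For $1\le j<J$, neither $d_j$ nor $-d_j$ is violated.
\item[(iii)] For $1\le j<J$,
\[
\mu_0(L_j)\ge\sum_{k:\,L_k\subseteq L_j}\nu_k\theta_k
\quad\text{and}\quad
\mu_0(H_j)\ge\sum_{k:\,H_{k-1}\subseteq H_j}\nu_k(1-\theta_{k-1}).
\]
\end{enumerate}
\end{theorem}

Equation \eqref{eq:convert} turns (iii) into the upper and lower bounds on $d_j\cdot\mu_0$ stated by DELZ. In words, each action needs a quota of low states and a quota of high states, and (iii) says that the prior has enough of both. The proof fills the low quotas from the bottom of the prior and the high quotas from the top. Concavity guarantees that the two do not overlap.

\begin{example}[Absolute loss]
Let $\Omega=\{\omega_1,\dots,\omega_J\}$ and $u(a_j,\omega_i)=-|i-j|$. Then $\theta_j=1/2$ for $1\le j<J$, and (iii) reads
\[
\frac12\sum_{k\le j}\nu_k\ \le\ \sum_{i\le j}\mu_0(\omega_i)\ \le\ \frac12+\frac12\sum_{k\le j}\nu_k.
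\]
These are the known bounds on the distribution of posterior medians \citep{yang,kw}.
\end{example}

{\singlespacing
}

\appendix
\numberwithin{equation}{section}
\section{Omitted proofs}\label{app:proofs}

\subsection{Omitted proofs from Section \ref{sec:main}}

\begin{proof}[Proof of Observation \ref{obs:support}]
If $\mu_0\in\M$, then $s\ge0$ by \eqref{eq:slack}. Otherwise, let $\hat\mu$ be the point of the compact convex set $\M$ nearest to $\mu_0$, and let $p=\mu_0-\hat\mu$. The first-order condition gives $p\cdot(\mu-\hat\mu)\le0$ for all $\mu\in\M$, so $s(p)\le-\|p\|^2<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ties}]
Pick $v_a\in T_a(p)$ for each $a\in A_+$ and let $y=\sum_{a\in A_+}\nu_0(a)v_a-\mu_0$, so that $p\cdot y=s(p)<0$. The direction
\[
r=q-\frac{q\cdot y}{p\cdot y}\,p
\]
lies in $W$, is constant on each $T_a(p)$, and satisfies $r\cdot y=0$. We show that $r=0$.

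Consider the finitely many gaps
\[
(p+tr)\cdot(v_a-v),\qquad a\in A_+,\ v\in V_a,
\]
as affine functions of $t\in\R$. Those with $v\in T_a(p)$ vanish identically, and the others are positive at $t=0$. Suppose $r\ne0$. Then $r\notin Z$, so $r$ is not constant on some $V_a$, and one of the initially positive gaps has nonzero slope. Take $t$ of least absolute value at which an initially positive gap vanishes. All gaps are still nonnegative there. Hence $p+tr\in W$ keeps every maximizing vertex of $p$ and gains another. Because each $v_a$ is still a maximizer,
\[
s(p+tr)=(p+tr)\cdot y=p\cdot y<0.
\]
This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is part of Observation \ref{obs:support}. For sufficiency, suppose $\mu_0\notin\M$ and no direction in $\pm B$ is violated, so that $s=0$ on $Z$. By Observation \ref{obs:support} and \eqref{eq:shift}, $W$ contains a violated direction. Choose $p$ as in Lemma \ref{lem:ties}, and let $C$ be the cone in Definition \ref{def:fan} with $G_a=F_a(p)$. It contains $p$, and each of its elements is constant on every $T_a(p)$. By the lemma, $C\cap W$ is one-dimensional. So a positive multiple of $p$ belongs to $\Pext$, and it is violated.
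\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Only sufficiency needs proof. Assume $s\ge0$ on every $\Tests_a$, $a\in A_+$.

Suppose first that $\M$ is a point or a segment. The summands in \eqref{eq:ms} are then points or parallel segments, so $\M=x+\lambda\opt(a)$ for some $a\in A_+$, $x\in\R^\Omega$, and $\lambda>0$. The vector $\mu=(\mu_0-x)/\lambda$ satisfies $\one\cdot\mu=1$. For $c\in\Tests_a$, we have $0\le s(c)\le c\cdot(x-\mu_0)=-\lambda\,c\cdot\mu$. Hence $\mu\in\opt(a)$ and $\mu_0\in\M$.

Otherwise, $|\Omega|=3$ and $Z=\R\one$. Take $W=\one^\perp$. If $\mu_0\notin\M$, then $W$ contains a violated direction; choose $p$ as in Lemma \ref{lem:ties}. Since $\dim W=2$, the lemma implies that some $T_a(p)$ contains distinct points $v$ and $v'$. Their midpoint $\bar v$ maximizes $p$ on $\opt(a)$, so $\bar v+\varepsilon p\notin\opt(a)$ for all $\varepsilon>0$. Thus some $c\in\Tests_a$ has $c\cdot\bar v=0<c\cdot p$. As $c\cdot v$ and $c\cdot v'$ are nonpositive, both are zero. The vectors $\one$, $p$, and $v-v'$ form an orthogonal basis of $\R^3$, so $c=\lambda p+\beta\one$ with $\lambda>0$. Then $s(c)=\lambda s(p)<0$, a contradiction.
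\end{proof}

\subsection{Omitted proofs from Section \ref{sec:concave}}

In both theorems, (i) implies (ii) by Observation \ref{obs:support}.

\begin{proof}[Proof of Theorem \ref{thm:aud}]
Every $\mu\in\opt(a_j)$ satisfies $\mu\cdot\min\{d,t\}\le\min\{\tau_j,t\}$ and $\mu\cdot\max\{d,t\}\ge\max\{\tau_{j-1},t\}$. So (ii) implies (iii).

Assume (iii) and fix any direction $p$. We show that $s(p)\ge0$, which gives (i). On the interval $D=[\min d,\max d]$, define
\[
f(x)=\max\{p\cdot\mu:\ \mu\in\Delta(\Omega),\ d\cdot\mu=x\}.
\]
The graph of $f$ is the upper boundary of the convex hull of the points $(d(\omega),p(\omega))$. So $f\circ d\ge p$, and $f$ is concave and piecewise linear, with kinks in $d(\Omega)$ and a maximum at some $m\in d(\Omega)$. Therefore, on $D$,
\begin{equation}\label{eq:hinge}
f(x)=\text{constant}+\sum_{t\in d(\Omega),\,t\le m}\alpha_t\min\{x,t\}-\sum_{t\in d(\Omega),\,t\ge m}\beta_t\max\{x,t\}
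\end{equation}
with $\alpha_t,\beta_t\ge0$. Indeed, the coefficient at $t\ne m$ is the drop in slope at $t$, while $\alpha_m$ and $-\beta_m$ are the slopes to the left and right of $m$. Any coefficient that would refer to a slope outside $D$ is set to zero.

For $a_j\in A_+$, let $x_j$ be the point of $[\tau_{j-1},\tau_j]$ nearest to $m$. This interval meets $D$ because $\opt(a_j)\ne\emptyset$, so $x_j\in D$. Either $x_j=\tau_j$ or $m\le x_j<\tau_j$. This gives the first of the following identities, and the second is symmetric:
\[
\min\{x_j,t\}=\min\{\tau_j,t\}\ \text{ for }t\le m,
\qquad
\max\{x_j,t\}=\max\{\tau_{j-1},t\}\ \text{ for }t\ge m.
\]
Applying (iii) to each term of \eqref{eq:hinge} now yields
\[
\sum_{j:\,a_j\in A_+}\nu_jf(x_j)\ \ge\ \mu_0\cdot(f\circ d)\ \ge\ \mu_0\cdot p.
\]
A belief that attains $f(x_j)$ has mean $x_j$, and so lies in $\opt(a_j)$. Hence $s(p)\ge0$.
\end{proof}

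\begin{proof}[Proof of Theorem \ref{thm:two}]
By \eqref{eq:convert}, condition (ii) says that
\[
\mu_0(E)\ge\sum_{k:\,a_k\in A_+}\nu_k\min_{\mu\in\opt(a_k)}\mu(E)\qquad\text{for }E\in\{L_j,H_j\},\ 1\le j<J.
\]
Together with \eqref{eq:quota}, this gives (iii).

Assume (iii). For $1\le j\le J-2$, the inequality $d_{j+1}\le d_j$ gives $L_j\subseteq L_{j+1}$. Evaluating it at a state in $L_j$ and at a state in $H_{j+1}$ gives $\underline d_{j+1}\le\underline d_j$ and $\overline d_{j+1}\le\overline d_j$. Since $\theta_j=1/(1+|\underline d_j|/\overline d_j)$, we obtain $1=\theta_0\ge\theta_1\ge\dots\ge\theta_J=0$.

Order the states so that every $L_j$ is an initial segment. Partition $[0,1)$ into consecutive half-open intervals in two ways. The first partition has one interval of length $\mu_0(\omega)$ for each state $\omega$, in order. The second has $3J$ intervals, possibly empty, with lengths
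\[
\underbrace{\big(\nu_k\theta_k\big)_{k=1}^J}_{\text{low}},\qquad
\underbrace{\big(\nu_k(\theta_{k-1}-\theta_k)\big)_{k=1}^J}_{\text{middle}},\qquad
\underbrace{\big(\nu_k(1-\theta_{k-1})\big)_{k=1}^J}_{\text{high}},
\]
in this order. The three intervals with index $k$ belong to action $a_k$ and have total length $\nu_k$. Let $\pi$ be the joint distribution of the action and the state at a uniformly drawn point. Its marginals are $\nu_0$ and $\mu_0$.

For $k<J$, the low interval of $a_k$ ends at $\sum_{l\le k}\nu_l\theta_l$, which is at most $\mu_0(L_k)$ by (iii). So it carries only states in $L_k$. For $k>1$, the high interval of $a_k$ starts at $1-\sum_{l\ge k}\nu_l(1-\theta_{l-1})$, which is at least $1-\mu_0(H_{k-1})$ by (iii). So it carries only states in $H_{k-1}$. Conditional on $a_k\in A_+$, the event $L_k$ therefore has probability at least $\theta_k$, and $H_{k-1}$ has probability at least $1-\theta_{k-1}$. By \eqref{eq:quota}, $\pi$ satisfies Definition \ref{def:bce}, which proves (i).
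\end{proof}

\end{document}
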